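\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.06in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}[1][\proofname]{\proof[#1]}{\endproof}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\aut}{Aut}

\title{A countable group whose automorphism tower is not absolute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that forcing can change the height of the automorphism tower of a countable centerless group without collapsing cardinals. Over $L$, one Cohen real can raise the height from $3$ to $4$, and a chain of extensions can move it through any prescribed sequence of ordinals between $6$ and $\omega_1$. Heights below $3$ never change.
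\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The automorphism tower of a centerless group $G$ is the chain $G=G_0\leq G_1\leq\cdots$ in which $G_{\alpha+1}=\aut(G_\alpha)$, each term sits in the next as its group of inner automorphisms, and unions are taken at limit ordinals. By a theorem of Thomas \cite{Thomas} the chain is eventually constant. The least $\alpha$ with $G_\alpha=G_{\alpha+1}$ is the \emph{height} $\tau(G)$.

The height of a given group can depend on the set-theoretic universe. Thomas \cite{ThomasII} found groups whose height is raised or lowered by forcing. Hamkins and Thomas \cite{HT} proved that, consistently, for every cardinal $\lambda$ there is a single group which can be given any nonzero height below $\lambda$ by a cardinal-preserving forcing. Fuchs and Hamkins \cite{FH} obtained such groups in $L$, and Fuchs and L\"ucke \cite{FL} changed the height repeatedly.

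All these groups are uncountable. The mechanism of \cite{HT}, forcing rigid graphs to become isomorphic, has no countable version, since isomorphism of countable structures is absolute. For countable groups, L\"ucke \cite{Lucke} proved an absoluteness theorem for the first three terms of the tower. Recently Halevi and Kaplan \cite{HK} constructed a countable centerless group of height $\omega_1$, and its height goes up when $\omega_1$ is collapsed. To our knowledge it remained open whether forcing can lower the height of a countable centerless group, whether it can change a finite height, and whether it can change the height at all while preserving cardinals. We answer all three questions, and find the first height at which absoluteness fails.

\begin{theorem*}[Theorem \ref{T:main}]
Consider countable centerless groups of the ground model.
\begin{enumerate}
\item Forcing cannot change a height from or to $0$, $1$ or $2$.
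\item If $V=L$, then adding a Cohen real changes the height of one such group from $3$ to $4$, and that of another from $5$ to $4$.
\item If $V=L$ and $6\leq\alpha_i\leq\omega_1$ for $i<\omega$, then one such group has height $\alpha_i$ in $W_i$ for every $i$, where $L=W_0\subseteq W_1\subseteq\cdots$ are cardinal-preserving forcing extensions.
\item A forcing extension preserves all the statements $\tau(G)=n$, $n<\omega$, and their negations if and only if it preserves the truth values of all projective sentences.
\end{enumerate}
\end{theorem*}

Here and below, projective sentences may have real parameters from the ground model. A proper class of Woodin cardinals makes all such sentences absolute (Woodin; see \cite{Larson}), so by (4) the assumption $V=L$ cannot simply be dropped from (2). We do not know whether forcing can lower the height of a countable group to $3$.

The method comes from \cite{HK}. There the automorphism tower is replaced by the \emph{$S$-normalizer tower} of an $S$-module $N$, which for our purposes is given by $N_0=0$, $N_{\alpha+1}/N_\alpha=(N/N_\alpha)^S$ and unions at limits. A module of Hartley \cite{Hartley}, placed inside a Bernoulli shift, makes this tower long. In \cite{HK} the group $S$ is fixed and countable. We let it be the growing, uncountable term of another normalizer tower. Each step then evaluates a quantifier over the reals, and the outcome decides whether the tower of Hartley's module is allowed to continue. To represent sets of reals we use ideals of subsets of a tree, a device familiar from the study of gaps in $\mathcal P(\omega)/\fin$ (see e.g.\ \cite{Todorcevic}). Along the way we answer two questions of Just, Shelah and Thomas about groups with countable automorphism group (Remark \ref{R:JST}).

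\subsection*{AI Statement.} This paper, including the choice of problem and the proofs, was produced by an AI model (Claude) starting from \cite{HK}. It has not been refereed.

\section{The Main Construction}

As in \cite{JST} and \cite{HK}, we work with normalizers in place of automorphisms. A \emph{pair} $(P,H)$ consists of a non-archimedean Polish group $P$ and a countable subgroup $H$. (The non-archimedean Polish groups are, up to isomorphism, the closed subgroups of $\mathrm{Sym}(\omega)$ \cite[Theorem 1.5.1]{BK}.) The normalizer tower of the pair is given by $H_0=H$, $H_{\alpha+1}=N_P(H_\alpha)$ and unions at limits. Its \emph{length} $\ell(P,H)$ is the least $\alpha$ with $H_\alpha=H_{\alpha+1}$.

The following is \cite[Lemmas 1.6--1.8]{JST}.\footnote{The result is stated there for automorphism groups of graphs. For closed subgroups of $\mathrm{Sym}(\omega)$ see \cite[Fact 2.1]{HK}. The isomorphisms involved are continuous, hence homeomorphisms by the open mapping theorem.}

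\begin{fact}\label{F:JST}
For every pair $(P,H)$ there are a countably infinite field $\KK$ and an isomorphism of topological groups $P\cong\aut(\KK)$. For any such field, the countable group $G=\mathrm{PGL}_2(\KK)\rtimes H$ is centerless and $G_\alpha=\mathrm{PGL}_2(\KK)\rtimes H_\alpha$ for all $\alpha$. In particular $\tau(G)=\ell(P,H)$.
\end{fact}

Non-archimedean Polish groups are closed under countable products. They are also closed under semidirect products $M\rtimes P$ with continuous action. Indeed, given an open subgroup $O\leq M$, there are open subgroups $P'\leq P$ and $O'\leq M$ with $P'\cdot O'\subseteq O$, and $P'\cdot O'$ generates an open $P'$-invariant subgroup of $O$.

\begin{remark}\label{R:models}
Every group $P$ that we construct is, as a space, a countable product of countable discrete sets, and its operations are given by explicit formulas. So it can be reinterpreted in any forcing extension $W$, and $P^V$ is a dense subgroup of $P^W$. Likewise $\aut(\KK)^V$ is dense in $\aut(\KK)^W$, because it is a $\boldsymbol\Sigma^1_1$ statement that a finite partial map extends to an automorphism. Polish groups are complete in their two-sided uniformity, so the isomorphism $P^V\cong\aut(\KK)^V$ extends to $P^W\cong\aut(\KK)^W$.

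Hence the group $G$ of Fact \ref{F:JST}, built once in $V$, satisfies $\tau(G)=\ell(P^W,H)$ in every $W$. Our pairs depend only on countable data, such as the code of a projective set, and never on the truth value of a projective sentence. The computations of their lengths may therefore be carried out in $W$.
\end{remark}

We need a version of \cite[Lemma 2.3]{HK} in which the acting group grows.

\begin{lemma}\label{L:moving}
Let $P$ act by automorphisms on an abelian group $M$, let $(H_\alpha)$ be the normalizer tower of a subgroup $H\leq P$, and let $M_0\leq M$. Put
\[M_{\alpha+1}=\{x\in M: hx-x\in M_\alpha\text{ for all }h\in H_\alpha\},\]
taking unions at limits. If each $M_\alpha$ is $H_{\alpha+1}$-invariant, then the normalizer tower of $M_0\rtimes H$ in $M\rtimes P$ is $(M_\alpha\rtimes H_\alpha)$.
\end{lemma}
\begin{proof}
The normalizer of $M_\alpha\rtimes H_\alpha$ projects into $H_{\alpha+1}$, and it contains $H_{\alpha+1}$ by the invariance assumption. It thus suffices to find its intersection with $M$. For $x\in M$ and $h\in H_\alpha$, the conjugate of $(0,h)$ by $x$ is $(x-hx,h)$. So this intersection is $M_{\alpha+1}$. Limit stages are immediate.
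\end{proof}

Since $M_\alpha$ is $H_\alpha$-invariant, the condition defining $M_{\alpha+1}$ need only be checked on generators of $H_\alpha$.

For a countable set $\Omega$ let $R_\Omega$ be the compact ring $\FF_3^\Omega$, and let $\fin$ be its ideal of finitely supported elements. The group $\{\pm1\}$ acts on the additive group of $R_\Omega$ by multiplication.

\begin{definition}
An additive subgroup $J\leq R_\Omega$ \emph{appears at step} $n<\omega$ if there are a pair $(P,H)$ with $\ell(P,H)\leq n$ and a continuous homomorphism $\theta:P\to R_\Omega\rtimes\{\pm1\}$ such that
\[\theta(H_k)\subseteq\fin\times\{1\}\ \text{ for }k<n,\qquad \theta(H_n)=J\rtimes\{\pm1\}.\]
\end{definition}

Every countable $J$ appears at step $0$: take $P=H=J\rtimes\{\pm1\}$ with the discrete topology. The next proposition passes from one step to the next. In its proof, a nilpotent variable $t$ keeps a module out of the tower until $J$ is present, and from then on the sign $-1$ stops one coordinate of that module from growing.

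\begin{proposition}\label{P:step}
Suppose that $J\leq R_\Omega$ appears at step $n$. Let $\Omega$ be partitioned into infinite pieces $\Omega^i$, with only one piece if $n=0$, and let $\pi:\Omega\to\Gamma$ map each piece onto $\Gamma$. Let $F\subseteq R_\Omega$ be the ideal of elements whose support meets each piece in a finite set, and put
\[J^-=\{r\in R_\Gamma: r\circ\pi\in F\},\qquad J^+=\{r\in R_\Gamma: a\cdot(r\circ\pi)\in F\text{ for all }a\in J\}.\]
\begin{enumerate}
\item $J^+$ appears at step $n+1$.
\item If $n\geq2$, there are a pair $(Q,K)$ and a continuous homomorphism $\eta:Q\to R_\Gamma$ such that $\eta(K_{n+1})=J^+$, and $\ell(Q,K)$ is $n$ if $J^+=J^-$ and $n+1$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(P,H)$ and $\theta$ witness that $J$ appears at step $n$. We treat both parts together, using a finite group $D$, a subgroup $D_0$ and a character $\chi:D\to\{\pm1\}$. For (2), all three are trivial. For (1), let $D=\langle y,z: y^{2^{n+1}}=z^2=(yz)^2=1\rangle$ and $D_0=\langle z\rangle$. The normalizer tower of $D_0$ is $D_k=\langle y^{2^{n+1-k}},z\rangle$ for $k\leq n+1$, and we let $\chi$ have kernel $D_n$. In both cases $\chi$ is trivial on $D_n$, and $D_{n+1}=D$.

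Let $\Lambda=R_\Omega[t]/(t^{n+1})$, and write $b_j$ for the coefficient of $t^j$ in $b\in\Lambda$. Consider the compact abelian group
\[M=\{(b,c)\in\Lambda^2: b_0=\bar b\circ\pi\text{ for some (unique) }\bar b\in R_\Gamma\}.\]
We define three commuting continuous actions on $M$.
\begin{itemize}
\item $(a,\varepsilon)\in R_\Omega\rtimes\{\pm1\}$ acts by $(b,c)\mapsto(b,\varepsilon c+ab)$, and $P$ acts through $\theta$.
\item Let $e_i\in R_\Omega$ be the indicator function of $\Omega^i$, and let $U$ be the discrete free abelian group with one generator $u_i$ for each piece. Then $u_i$ acts as multiplication by the unit $1+e_it$.
\item $d\in D$ acts as multiplication by $\chi(d)$.
\end{itemize}
As $-2=1$ in $\FF_3$, for $x=(b,c)$ we have
\begin{equation}\label{E:moves}
(a,1)x-x=(0,ab),\qquad (0,-1)x-x=(0,c),\qquad u_ix-x=e_itx.
\end{equation}
Let $M_0$ be the countable group of all $(b,c)$ such that $b_0=0$ and all $b_j,c_j$ lie in $\fin$. Put
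\[Q=M\rtimes(P\times U\times D),\qquad K=M_0\rtimes(H\times U\times D_0).\]
The normalizer tower of $H\times U\times D_0$ in $P\times U\times D$ is $(H_\alpha\times U\times D_\alpha)$. Let $(M_\alpha)$ be the corresponding sequence from Lemma \ref{L:moving}.

\begin{claim}\label{C:tower}
We have
\begin{align*}
M_k&=\{(b,c)\in M: b_j,c_j\in F\text{ for all }j\leq n-k\}&&\text{for }1\leq k\leq n,\\
M_\alpha&=\{(b,c)\in M: c_0\in F\text{ and }\bar b\in J^+\}&&\text{for }\alpha>n,
\end{align*}
and the invariance assumption of Lemma \ref{L:moving} holds.
\end{claim}
\begin{claimproof}
Since $\fin$ and $F$ are ideals, $M_0$ and the groups on the first line are invariant under all of $P\times U\times D$. The group on the second line is invariant under $H_n\times U\times D$, by the definition of $J^+$, and this is the final term of the acting tower. It remains to verify the formulas, which we do by induction.

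Let $k<n$. Then $\theta(H_k)\subseteq\fin\times\{1\}$, so by \eqref{E:moves} the group $H_k$ acts trivially on $M/M_0$. Also $D_k$ acts trivially on $M$. Hence $x=(b,c)$ lies in $M_{k+1}$ exactly when $e_itx\in M_k$ for all $i$. This says that $e_ib_j$ and $e_ic_j$ are finitely supported for all $i$ and all $j\leq n-k-1$, which is the first formula for $k+1$.

Next, $U$ and $D_n$ act trivially on $M/M_n$, and $(0,c)\in M_n$ if and only if $c_0\in F$. (This also holds for $n=0$, where $t=0$ and $F=\fin$.) The group $\theta(H_n)$ is generated by $(0,-1)$ and the elements $(a,1)$ with $a\in J$. So by \eqref{E:moves}, $(b,c)\in M_{n+1}$ if and only if $c_0\in F$ and $ab_0\in F$ for all $a\in J$. This is the second formula for $\alpha=n+1$.

Finally, it is still true that $(0,c)\in M_{n+1}$ if and only if $c_0\in F$. The same two conditions are therefore necessary for membership in $M_{n+2}$, and $M_{n+2}=M_{n+1}$.
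\end{claimproof}

By Lemma \ref{L:moving}, $K_\alpha=M_\alpha\rtimes(H_\alpha\times U\times D_\alpha)$, and so $\ell(Q,K)\leq n+1$. The groups $P$ and $U$ do not change $\bar b$, while $d\in D$ multiplies it by $\chi(d)$. Thus
\[\theta':Q\to R_\Gamma\rtimes\{\pm1\},\qquad \big((b,c),(p,u,d)\big)\mapsto(\bar b,\chi(d))\]
is a continuous homomorphism. For $k\leq n$ we have $\theta'(K_k)\subseteq J^-\times\{1\}$, and $J^-\subseteq\fin$ because $\pi$ maps each piece onto $\Gamma$. Moreover $\theta'(K_{n+1})=J^+\rtimes\chi(D)$. This proves (1).

For (2), let $\eta$ be the first coordinate of $\theta'$. Now the acting tower is constant from step $n$ on. By Claim \ref{C:tower}, $M_{n-1}\neq M_n$, and $M_n=M_{n+1}$ if and only if $J^-=J^+$.
\end{proof}

We now bring in sets of reals. For $d\geq1$ let $X_d=(2^\omega)^d$, and let $\Omega_d=\bigcup_{k<\omega}(2^k)^d$ be the tree whose branches are the points of $X_d$. For $a\in R_{\Omega_d}$, let $\lim a$ be the set of all $x\in X_d$ such that every initial segment of $x$ has an extension in the support of $a$. For $Y\subseteq X_d$ put
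\[I(Y)=\{a\in R_{\Omega_d}:\lim a\subseteq Y\}.\]
This is an ideal. By K\"onig's lemma $I(\emptyset)=\fin$, and $I(Y)\neq\fin$ whenever $Y\neq\emptyset$.

\begin{lemma}\label{L:orthogonal}
Let $Y\subseteq X_d$ and $b\in R_{\Omega_d}$. Then $ab\in\fin$ for all $a\in I(Y)$ if and only if $\lim b\cap Y=\emptyset$.
\end{lemma}
\begin{proof}
If $\lim b\cap Y=\emptyset$ and $a\in I(Y)$, then $\lim(ab)\subseteq\lim a\cap\lim b=\emptyset$, so $ab\in\fin$. Conversely, let $x\in\lim b\cap Y$. For each $k$ choose $s_k$ in the support of $b$ extending $x{\restriction}k$, and let $a$ be the indicator function of $\{s_k:k<\omega\}$. Then $\lim a=\{x\}$, so $a\in I(Y)$, but $ab\notin\fin$.
\end{proof}

For $Y\subseteq X_{d+1}$ write $Y^*=\{x\in X_d:\forall y\ (x,y)\notin Y\}$. Let $\pi:\Omega_{d+1}\to\Omega_d$ forget the last coordinate, and regard $\Omega_{d+1}$ as a single piece. Since $\lim(r\circ\pi)=(\lim r)\times2^\omega$, Lemma \ref{L:orthogonal} gives, in the notation of Proposition \ref{P:step},
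\begin{equation}\label{E:quantifier}
I(Y)^+=I(Y^*),\qquad I(Y)^-=\fin.
\end{equation}

\begin{proposition}\label{P:projective}
If $Y\subseteq X_d$ is $G_\delta$, then $I(Y)$ appears at step $2$. If $Y$ is $\boldsymbol\Pi^1_m$ with $m\geq1$, then $I(Y)$ appears at step $m+2$. The witnesses depend only on a code for $Y$.
\end{proposition}
\begin{proof}
Let $Y=X_d\setminus\bigcup_{i<\omega}C_i$ with each $C_i$ closed. For each $i$, the code provides a set $T_i\subseteq\Omega_d$ such that $X_d\setminus C_i$ consists of the branches passing through some node of $T_i$. Put $\Omega=\Omega_d\times\omega$. Let $J_0\leq R_\Omega$ be generated by the indicator functions of the sets
\[\{(s',i): s'\text{ extends }s\},\qquad i<\omega,\ s\in T_i.\]
This group is countable, so it appears at step $0$.

Apply Proposition \ref{P:step}(1) to $J_0$, with one piece and with $\pi$ the identity. An element of $R_{\Omega_d}$ has finite support above $s$ exactly when no point of its limit set extends $s$. Hence
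\[J_1=\{a\in R_\Omega: a(\cdot,i)\in I(C_i)\text{ for all }i\}\]
appears at step $1$. Apply Proposition \ref{P:step}(1) to $J_1$, with the pieces $\Omega_d\times\{i\}$ and the projection $\pi:\Omega\to\Omega_d$. By Lemma \ref{L:orthogonal}, $J_1^+$ consists of all $r$ such that $\lim r$ misses every $C_i$. So $I(Y)=J_1^+$ appears at step $2$.

Every $\boldsymbol\Pi^1_m$ subset of $X_d$ is obtained from a $G_\delta$ subset of $X_{d+m}$ by $m$ applications of $Y\mapsto Y^*$. Now use \eqref{E:quantifier} and Proposition \ref{P:step}(1), $m$ times.
\end{proof}

This already gives non-absolute finite heights.

\begin{proposition}\label{P:finite}
Let $m\geq3$ and let $\varphi$ be a $\boldsymbol\Sigma^1_m$ sentence. There is a countable centerless group $G$ such that, in $V$ and in every forcing extension, $\tau(G)=m+1$ if $\varphi$ holds and $\tau(G)=m$ if it fails.
\end{proposition}
\begin{proof}
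Write $\varphi$ as $Y^*\neq\emptyset$, where $Y\subseteq X_2$ is $\boldsymbol\Pi^1_{m-2}$. By Proposition \ref{P:projective}, $I(Y)$ appears at step $m$. By \eqref{E:quantifier}, $I(Y)^+\neq I(Y)^-$ exactly when $\varphi$ holds. Apply Proposition \ref{P:step}(2), Fact \ref{F:JST} and Remark \ref{R:models}.
\end{proof}

Before turning to infinite heights, we show that Proposition \ref{P:finite} starts as low as possible. The next lemma is in the spirit of the coding in \cite[Section 4]{KS} and of the use of Polish groups in \cite{Lucke}.

\begin{lemma}\label{L:complexity}
Let $G$ be a countable centerless group. For each $n<\omega$, the statement $\tau(G)>n$ is expressed by a projective sentence, the same one in all forcing extensions. For $n\leq2$ this sentence can be taken to be $\boldsymbol\Sigma^1_2$.
\end{lemma}
\begin{proof}
The statement says that $G_n$ has an outer automorphism. Recall that $G$ has trivial centralizer in $G_n$ \cite[Section 3]{KS}. Let $f\in\aut(G_n)$, so that $f(G)$ also has trivial centralizer. For $1\leq k\leq n$ and $g\in G_k$, the element $f(g)$ is then the unique $h\in G_n$ such that
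\begin{equation}\label{E:recover}
hf(x)h^{-1}=f(gxg^{-1})\quad\text{for all }x\in G.
\end{equation}
Here $gxg^{-1}\in G_{k-1}$, so \eqref{E:recover} defines $f{\restriction}G_k$ from $f{\restriction}G_{k-1}$.

Suppose that $G_0,\dots,G_n$ have been coded as projective sets, with projective operations and inclusions. Code $f\in G_{n+1}$ by the countable sequence $f{\restriction}G$. Applying \eqref{E:recover} $n$ times defines the graph of $f$ projectively from its code. A sequence is a code exactly when the relation so defined is the graph of an automorphism extending it. Hence $G_{n+1}$, its operations and the inclusion of $G_n$ are projective. The first assertion follows by induction.

Note also that if $G_n$ is a standard Borel group in which the earlier terms are Borel subgroups, then by \eqref{E:recover} every automorphism of $G_n$ has a Borel graph, and so is Borel. This applies to $G_0$ and to the Polish group $G_1$. In particular all automorphisms of $G_1$ are continuous.

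It applies to $G_2$ as well. Fix a countable dense subgroup $E\leq G_1$. It remains dense in forcing extensions, as in Remark \ref{R:models}. Code $f\in G_2$ by $(f{\restriction}E,f^{-1}{\restriction}E)$. The continuous homomorphisms $u:E\to G_1$ form a Borel subset of $G_1^E$. Each extends uniquely to a continuous endomorphism $\bar u$ of $G_1$, and $(u,g)\mapsto\bar u(g)$ is Borel. The codes are the pairs $(u,v)$ of such homomorphisms for which $\bar u\circ v$ and $\bar v\circ u$ are the identity on $E$. They form a Borel set, on which the group operations are Borel, and the inclusion of $G_1$ is Borel.

So for $n\leq2$, $\tau(G)>n$ holds if and only if there are codes for mutually inverse Borel homomorphisms $f,f':G_n\to G_n$ such that for every $g\in G_n$ some $x\in G$ has $f(x)\neq gxg^{-1}$. The condition on the codes is $\boldsymbol\Pi^1_1$.
\end{proof}

Our infinite heights come from the example of Halevi and Kaplan. From now on $S$ is the discrete free group on countably many generators. The following is \cite[Lemma 2.7 and the proof of Proposition 2.10]{HK}, and the module in (1) is due to Hartley \cite[Proposition 3]{Hartley}.

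\begin{fact}\label{F:Hartley}\leavevmode
\begin{enumerate}
\item There is an $\FF_2S$-module $A$ whose $S$-normalizer tower satisfies $\dim A_{\alpha+1}/A_\alpha=1$ for all $\alpha<\omega_1$, and $A_{\omega_1}=A$.
\item If $S$ acts continuously by automorphisms on an abelian non-archimedean Polish group, then the $S$-normalizer tower has length at most $\omega_1$.
\end{enumerate}
\end{fact}

For $\alpha<\omega_1$, the countable discrete module $A_\alpha$ therefore has a tower of length $\alpha$, and this is absolute. For length $\omega_1$ we use a small variant of the embedding in \cite[Lemma 2.9]{HK}.

\begin{lemma}\label{L:Bernoulli}
Let $B=\FF_2^S$, with the shift action $(gf)(s)=f(g^{-1}s)$. The $S$-normalizer tower of $B$ has length $\omega_1$.
\end{lemma}
\begin{proof}
Choose a linear map $\lambda:A\to\FF_2$ that is nonzero on $A_1$, and define an equivariant map $\iota:A\to B$ by $\iota(v)(s)=\lambda(s^{-1}v)$. Its kernel is a submodule meeting $A_1$ trivially. If the kernel meets $A_\alpha$ trivially, then every element of the kernel in $A_{\alpha+1}$ is fixed by $S$, hence lies in $A_1$, hence is zero. So $\iota$ is injective. By induction $\iota^{-1}(B_\alpha)=A_\alpha$ for all $\alpha$, and Fact \ref{F:Hartley} finishes the proof.
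\end{proof}

\begin{remark}\label{R:JST}
The group $B_1$ consists of the two constant functions, while $B_2$ contains $\mathrm{Hom}(S,\FF_2)$. So the group $G$ attached to the pair $(B\rtimes S,S)$ has $|G_1|=\aleph_0$, $|G_2|=2^{\aleph_0}$ and $\tau(G)=\omega_1$. No finite subset of $G$ has trivial centralizer in $G_2$, because such a set has only countably many conjugates, all lying in $G_1$. This answers \cite[Question 1.16]{JST} negatively and \cite[Question 1.17]{JST} positively. It also refutes the suggestion in \cite[Application 1.15]{JST} that the height is countable whenever $\aut(G)$ is.
\end{remark}

We now let a projective sentence decide whether one of these towers continues.

\begin{proposition}\label{P:switch}
Let $m\geq2$. For $i<\omega$ let $\varphi_i$ be a $\boldsymbol\Sigma^1_m$ sentence and let $m+2\leq\alpha_i\leq\omega_1$. There is a countable centerless group $G$ such that $\tau(G)=\alpha_j$ in every $\omega_1$-preserving forcing extension (including $V$) in which $\varphi_j$ is the only true sentence among the $\varphi_i$.
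\end{proposition}
\begin{proof}
Put $n=m+2$.

\begin{claim}\label{C:switch}
For each $i$ there is a pair $(P^i,H^i)$ which, in every $\omega_1$-preserving extension, has length $\alpha_i$ if $\varphi_i$ holds and length at most $n$ if it fails.
\end{claim}
\begin{claimproof}
Write $\varphi_i$ as $Y\neq\emptyset$, where $Y\subseteq X_1$ is $\boldsymbol\Pi^1_{m-1}$. By Proposition \ref{P:projective}, $J=I(Y)$ appears at step $n-1$. Apply Proposition \ref{P:step}(2) with one piece and with $\Gamma$ a single point, so that $R_\Gamma=\FF_3$. Here $J^+=\FF_3$ if $J=\fin$, and $J^+=0$ otherwise. We obtain a pair $(Q,K)$ of length at most $n$ and a continuous homomorphism $\eta:Q\to\FF_3$ such that $\eta(K_n)=0$ if $\varphi_i$ holds and $\eta(K_n)=\FF_3$ if it fails.

Let $N=A_{\alpha_i}$ if $\alpha_i<\omega_1$, and $N=B$ if $\alpha_i=\omega_1$. Let $S$ act diagonally on $M=N\times N$. The automorphism $\rho(x,y)=(y,x+y)$ of $M$ has order $3$, commutes with $S$, and satisfies $\rho-1=\rho^2$. Let $q\in Q$ act on $M$ as $\rho^{\eta(q)}$, and put
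\[P^i=M\rtimes(Q\times S),\qquad H^i=K\times S.\]
Form the groups $M_\beta$ of Lemma \ref{L:moving}, starting from $M_0=0$. Each $K_\beta\times S$ acts either like $S$ or like $\langle\rho\rangle\times S$. By induction every $M_\beta$ is invariant under $\rho$ and $S$, so the lemma applies.

If $\varphi_i$ holds, then every $K_\beta$ acts trivially, so $M_\beta=N_\beta\times N_\beta$. The length is then $\max\{\alpha_i,\ell(Q,K)\}=\alpha_i$. If $\varphi_i$ fails, then some element of $K_n$ acts as $\rho$. Any $x\in M_{n+1}$ then satisfies $\rho^2x=\rho x-x\in M_n$, so $x\in M_n$. In this case the length is at most $n$.
\end{claimproof}

Let $P=\prod_iP^i$ and $H=\bigoplus_iH^i$. For subgroups $C^i\leq P^i$, both $\bigoplus_iC^i$ and $\prod_iC^i$ have normalizer $\prod_iN_{P^i}(C^i)$. Hence $H_k=\prod_iH^i_k$ for $1\leq k<\omega$. If only $\varphi_j$ holds, then by Claim \ref{C:switch} and induction,
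\[H_\beta=H^j_\beta\times\prod_{i\neq j}H^i_n\qquad\text{for all }\beta\geq n.\]
Thus $\ell(P,H)=\alpha_j$. Apply Fact \ref{F:JST} and Remark \ref{R:models}.
\end{proof}

It remains to find sentences that forcing can make true one at a time. We use a standard property of iterated Sacks forcing; see \cite{BL,Groszek,Kanovei}.

\begin{fact}\label{F:Sacks}
For $i<\omega$, let $W_i$ be the extension of $L$ by the first $i$ steps of an iteration of Sacks forcing. Then $W_i$ has the same cardinals as $L$, and its reals fall into exactly $i+1$ degrees of constructibility.
\end{fact}

\begin{theorem}\label{T:main}\leavevmode
\begin{enumerate}
\item Let $G\in V$ be a countable centerless group and $W$ a forcing extension. If $\tau(G)\leq2$ in $V$ or in $W$, then $\tau(G)^V=\tau(G)^W$.
\item Assume $V=L$ and let $c$ be a Cohen real. There are countable centerless groups $G,G'$ with $\tau(G)=3$ and $\tau(G')=5$ in $L$, and with $\tau(G)=\tau(G')=4$ in $L[c]$.
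\item Assume $V=L$ and let $6\leq\alpha_i\leq\omega_1$ for $i<\omega$. There is a countable centerless group $G$ with $\tau(G)^{W_i}=\alpha_i$ for all $i$, where the $W_i$ are as in Fact \ref{F:Sacks}.
\item Let $W$ be a forcing extension. Then $V$ and $W$ agree on all statements $\tau(G)=n$, for $n<\omega$ and countable centerless $G\in V$, if and only if they agree on all projective sentences with parameters in $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) follows from Lemma \ref{L:complexity} and Shoenfield's absoluteness theorem.

(2) The relation $x\in L[y]$ between reals is $\Sigma^1_2$. So the existence of a non-constructible real is a $\Sigma^1_3$ sentence, and its negation is $\Sigma^1_4$. Apply Proposition \ref{P:finite} to the former with $m=3$ and to the latter with $m=4$.

(3) For each $k$, the existence of at least $k$ degrees of constructibility is $\Sigma^1_3$. Hence the sentence $\varphi_i$ asserting that there are exactly $i+1$ degrees is $\Sigma^1_4$. Apply Proposition \ref{P:switch} with $m=4$, and Fact \ref{F:Sacks}.

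(4) If the models agree on projective sentences, use Lemma \ref{L:complexity}. If they disagree on one, it is $\boldsymbol\Sigma^1_m$ for some $m\geq3$, and Proposition \ref{P:finite} gives a group of height $m$ in one model and $m+1$ in the other.
\end{proof}

\end{document}
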